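\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{mathptmx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\dcat}{\mathsf{D}}
\newcommand{\dbcat}{\mathsf{D}^{\mathsf b}}
\newcommand{\dsing}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\rmod}{\operatorname{mod}}
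\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\susp}{\mathsf{\Sigma}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Codepth and generators]{Semicontinuity of codepth and \\ generators for module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The module category, the bounded derived category, and the singularity category of a commutative Noetherian ring have generators if and only if codepth is upper semicontinuous on its spectrum. Openness of the regular locus is not enough. The bounded derived category of a semilocal ring has a strong generator if and only if completion preserves codepth at every prime. This yields a converse to Aoki's theorem on quasi-excellent rings.
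\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a commutative Noetherian ring. An object of $\dbcat(\rmod R)$ is a (classical) generator, in the sense of Bondal and Van den Bergh~\cite{BV}, if no proper thick subcategory contains it. Iyengar and Takahashi~\cite{IT} showed that a generator can exist only if the regular locus $\Reg R$ is open, and that one does exist if $\Reg(R/\fp)$ contains a nonempty open set for every prime $\fp$. By their main theorem, the latter condition holds precisely when \emph{all} the rings $R/\fp$ admit generators; Dey and Lank~\cite{DL} carried this over to schemes. For the ring $R$ itself these results leave a gap between a necessary and a sufficient condition. We close the gap by means of the \emph{codepth} of a local ring $S$, the difference $\codepth S=\edim S-\depth S$ of its embedding dimension and its depth.

\begin{theorem}
\label{thm:main}
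For any commutative Noetherian ring $R$, the following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item
The set $\{\fp\in\Spec R\mid \codepth R_\fp\le n\}$ is open for every integer $n$.
\item
For every $\fp\in\Spec R$, all $\fq$ in some nonempty open subset of $V(\fp)$ satisfy
\[
\edim R_\fq=\edim R_\fp+\dim (R/\fp)_\fq\,.
\]
\item
$\rmod R$ has a generator, as an abelian category.
\item
$\dbcat(\rmod R)$ has a generator.
\item
The singularity category $\dsing(R)$ has a generator.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:classical}, along with a version for schemes. The case $n=0$ of (1) says that $\Reg R$ is open, and the sufficient condition of \cite{IT} implies (2); see Remark~\ref{rem:IT}. Neither of these two conditions is equivalent to those of the theorem. In particular, Example~\ref{ex:nogen} is a two-dimensional domain with open regular locus and no generator, which confirms a suspicion voiced in \cite{IT}.

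Iyengar and Takahashi also asked for a counterpart of their theorem for strong generators \cite[Remark~2.12]{IT}. Aoki~\cite{Ao} has since proved that strong generators exist over quasi-excellent rings of finite Krull dimension, and there are criteria in terms of annihilators of cohomology; see \cite{BHST,DLT,DLMO}. For semilocal rings, codepth again gives a complete answer.

\begin{theorem}
\label{thm:strong}
Let $R$ be a commutative Noetherian semilocal ring and $\wh R$ its completion at the Jacobson radical. Then $\dbcat(\rmod R)$ has a strong generator if and only if
\[
\codepth {\wh R}_\fq=\codepth R_{\fq\cap R}\quad\text{for every }\fq\in\Spec\wh R\,.
\]
\end{theorem}

This is proved in Section~\ref{sec:strong}. It implies that Aoki's theorem has a converse: a Noetherian ring, semilocal or not, is quasi-excellent of finite Krull dimension if and only if every module-finite algebra over it admits a strong generator; see Corollary~\ref{cor:aoki}. For a single ring that is not semilocal, the conditions in the two theorems together do not guarantee a strong generator, even in dimension two; see Example~\ref{ex:nostrong}.

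\section{Codepth and generators}
\label{sec:classical}
All rings are commutative and, except for the auxiliary rings in Section~\ref{sec:examples}, Noetherian. Complexes are graded homologically, $\dcat(R)$ is the derived category of all $R$-modules, and $k(\fp)$ is the residue field of $R_\fp$. A local ring has codepth zero exactly when it is regular. Codepth does not increase under localization \cite[Lemma~3.1]{BILMP}:
\begin{equation}
\label{eq:monotone}
\codepth R_\fp\le\codepth R_\fq\quad\text{for primes }\fp\subseteq\fq\,.
\end{equation}

\subsection{Generators}
\label{ss:generators}
We write $\thick_R(G)$ for the smallest thick subcategory of $\dcat(R)$ containing $G$. A full subcategory of $\rmod R$ is thick if it is closed under summands and contains the third term of a short exact sequence whenever it contains the other two. The category $\dsing(R)$ is the quotient of $\dbcat(\rmod R)$ by $\thick_R(R)$. In each of these categories, a generator is an object lying in no proper thick subcategory. We use two known results.
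\begin{enumerate}[\quad\rm(a)]
\item
Let $X$ be a Noetherian scheme and $G\in\dbcat(\coh X)$. If $k(x)$ is in $\thick_{\mathcal O_{X,x}}(G_x)$ for every $x\in X$, then the complexes $E\lotimes G$, with $E$ perfect, generate $\dbcat(\coh X)$. In particular, if $X$ is affine then $G$ is a generator. See \cite[Corollary~1.10]{BILMP}.
\item
Intersecting with $\rmod R$ is a bijection from the thick subcategories of $\dbcat(\rmod R)$ containing $R$ to those of $\rmod R$ containing $R$. See \cite[Theorem~1]{KS}.
\end{enumerate}

In view of (a), the task is to decide when a quotient of a local ring builds the residue field. The obstruction will be a cohomology class of degree two.

\subsection{Classes of degree two}
\label{ss:pi}
Let $S$ be a local ring with residue field $\ell$. Let $\pi^2(S)$ be the subspace of $\Ext^2_S(\ell,\ell)=\Hom_\ell(\Tor_2^S(\ell,\ell),\ell)$ of functionals that vanish on products of elements of $\Tor_1^S(\ell,\ell)$. This is the degree two part of the homotopy Lie algebra of $S$, whose universal enveloping algebra is $\Ext_S(\ell,\ell)$. By the Poincar\'e--Birkhoff--Witt basis in \cite[Theorem~10.2.1]{Av}, \emph{no nonzero element of $\pi^2(S)$ is nilpotent in $\Ext_S(\ell,\ell)$}.

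Suppose $S=Q/L$ with $(Q,\fn)$ regular local. The algebra $\Tor^Q(\ell,\ell)$ is generated by $\Tor_1^Q(\ell,\ell)$, which maps onto $\Tor_1^S(\ell,\ell)$. Hence $\pi^2(S)$ is the kernel of the restriction map $\Ext^2_S(\ell,\ell)\to\Ext^2_Q(\ell,\ell)$. The change of rings spectral sequence thus gives an exact sequence
\begin{equation}
\label{eq:five}
\Ext^1_S(\ell,\ell)\lra\Ext^1_Q(\ell,\ell)\lra\Hom_Q(L,\ell)\lra\pi^2(S)\lra0\,,
\end{equation}
natural with respect to inclusions of ideals $L$. When $L\subseteq\fn^2$ the first map is bijective, and so $\Hom_Q(L,\ell)\cong\pi^2(S)$.

The next lemma and its proof go back to Vasconcelos~\cite{Va}.

\begin{lemma}
\label{lem:vasconcelos}
Let $(Q,\fn)$ be a local ring, $P$ a proper ideal of finite projective dimension, and $\varphi\colon P\to(Q/P)^e$ a surjective $Q$-linear map. Then $\grade P\ge e$, and if equality holds then $P$ is generated by a regular sequence.
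\end{lemma}

\begin{proof}
A nonzero ideal of finite projective dimension contains a nonzerodivisor; this settles the case $e=0$. For $e\ge1$, prime avoidance gives a nonzerodivisor $x\in P$ with $\varphi(x)\notin\fn(Q/P)^e$. We may assume that $\varphi(x)$ is the first basis vector. The first component of $\varphi$ then splits the map $Q/P\to P/xP$ sending $1$ to $x$. So $P/(x)$ is a summand of $P/xP$, and has finite projective dimension over $Q/(x)$. The other components give a surjection $P/(x)\to(Q/P)^{e-1}$, and induction on $e$ finishes the proof.
\end{proof}

Both theorems rest on the dichotomy below. The inequality in it is in the line of work of Lech~\cite{Le} and Vasconcelos~\cite{Va}. Free summands of conormal modules were related to $\pi^2$ by Iyengar~\cite{Iy}.

\begin{proposition}
\label{prp:dichotomy}
Let $S$ be a local ring with residue field $\ell$, let $\fa$ be a proper ideal, and set $F=S/\fa$. If $\fa/\fa^2\cong F^e$, then $\edim S\ge e+\dim F$. Moreover:
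\begin{enumerate}[\quad\rm(1)]
\item
If equality holds, then $F$ is Cohen--Macaulay and $\ell$ is in $\thick_S(F)$.
\item
If the inequality is strict, there is a class $\chi\in\Ext^2_F(\ell,\ell)$ whose restriction to $S$ is not nilpotent, and whose restriction to every regular subring of $F$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K^S$ be the Koszul complex on a minimal generating set of the maximal ideal of $S$. In (1) we show that $\ell$ is a summand of $K^S\otimes_SF$ in $\dcat(S)$. Completion changes neither this complex, up to quasi-isomorphism, nor the algebras $\Ext_S(\ell,\ell)$ and $\Ext_F(\ell,\ell)$. So we may assume $S=Q/L$, where $(Q,\fn)$ is a complete regular local ring and $L\subseteq\fn^2$. Write $F=Q/P$. Then $\grade P=\edim S-\dim F$, and Lemma~\ref{lem:vasconcelos}, applied to the surjection $P\to\fa/\fa^2$, gives the inequality.

(1) By the same lemma, $P$ is generated by a regular sequence $y_1,\dots,y_e$, so $F$ is Cohen--Macaulay. The surjection $P/P^2\to\fa/\fa^2$ between free $F$-modules of rank $e$ is bijective. Thus $L\subseteq P^2$, and $S'=Q/P^2$ is a quotient of $S$.

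Let $E$ be the Koszul complex on $y_1,\dots,y_e$ over $Q$. Its differential is $\sum y_j\iota_j$, where $\iota_j$ is contraction with the $j$th coordinate. The chain map $\iota=(\iota_1,\dots,\iota_e)\colon E\to\susp E^e$ represents, up to sign, the extension
\[
0\lra P/P^2\lra S'\lra F\lra0\,.
\]
As $\iota\otimes_Q\ell$ is injective in positive degrees, $\Tor_i^Q(S',\ell)\to\Tor_i^Q(F,\ell)$ is zero for $i\ge1$. In other words, for $K=K^S\otimes_SS'$ the map $\hh_{\ge1}(K)\to\hh_{\ge1}(K/PK)$ is zero. Therefore $\hh_{\ge1}(K)$ has an $\ell$-basis represented by homogeneous cycles $z_1,\dots,z_r$ in $PK$. All products $z_iz_j$ are zero.

We now apply Golod's construction; compare \cite[\S5.2]{Av}. Let $V$ be the graded free $S'$-module with basis $v_1,\dots,v_r$, where $|v_j|=|z_j|+1\ge2$. Extend the differential of $K$ to $W=\bigoplus_{n\ge0}K\otimes_{S'}V^{\otimes n}$ by
\[
\partial(a\otimes v_{j_1}\cdots v_{j_n})=\partial a\otimes v_{j_1}\cdots v_{j_n}+(-1)^{|a|}az_{j_1}\otimes v_{j_2}\cdots v_{j_n}\,.
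\]
Then $\partial^2=0$ and $\hh_0(W)=\ell$. There is an exact sequence of complexes
\[
0\lra K\lra W\lra W\otimes_{S'}V\lra0\,,
\]
whose connecting map takes $\hh_0(W)\otimes V$ isomorphically onto $\hh_{\ge1}(K)$. Induction on $i$ gives $\hh_i(W)=0$ for $i\ge1$, so $W\simeq\ell$. Since the $z_j$ lie in $PK$, the projection $W\to K/PK$ that kills the terms with $n\ge1$ is a chain map. It is bijective on $\hh_0$, and hence splits the augmentation $K^S\otimes_SF=K/PK\to\ell$ in $\dcat(S)$.

(2) If $L\subseteq\fn P$, then $P/\fn P\cong\fa/\fn\fa\cong\ell^e$, which contradicts $\grade P>e$. So there is a $Q$-linear map $P\to\ell$ that is nonzero on $L$. Let $\chi\in\pi^2(F)$ be its image under \eqref{eq:five}. By naturality, $\chi$ restricts to a nonzero element of $\pi^2(S)$, and such an element is not nilpotent.

Let $F_0\subseteq F$ be a regular subring. Localizing it, we may assume that the inclusion is a local homomorphism. As $F$ is complete, the inclusion factors as $F_0\to Q'\to F$, where the first map is flat local with regular closed fibre and the second is surjective \cite[Theorem~1.1]{AFH}. The ring $Q'$ is regular, so by \ref{ss:pi} the class $\chi$ restricts to zero over $Q'$, and hence over $F_0$.
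\end{proof}

\begin{lemma}
\label{lem:nilpotent}
In the situation of Proposition~\ref{prp:dichotomy}(2), let $T$ be the quotient of $S$ by an ideal contained in $\fa$. Assume that $F$ has a free resolution $W$ over $T$ such that the differentials of $F\otimes_TW$ are given by matrices over a regular subring $F_0\subseteq F$. Then for each $X\in\thick_T(F)$ there is an $n$ such that $\chi^n\circ\alpha=0$ for all morphisms $\alpha\colon X\to\susp^i\ell$ in $\dcat(T)$ and all $i$.
\end{lemma}

\begin{proof}
One has $F\otimes_TW=F\otimes_{F_0}C$ for a bounded below complex $C$ of free $F_0$-modules. Adjunction gives isomorphisms
\[
\Hom_{\dcat(T)}(F,Y)\cong\Hom_{\dcat(F)}(F\otimes_TW,Y)\cong\Hom_{\dcat(F_0)}(C,Y)\,,
\]
natural in $Y\in\dcat(F)$. As $\chi$ is zero in $\dcat(F_0)$, one can take $n=1$ for $X=F$. The complexes $X$ for which some $n$ works form a thick subcategory, since the exponents add along exact triangles.
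\end{proof}

\begin{corollary}
\label{cor:flat}
Let $(R,\fm,k)\to(S,\fn,\ell)$ be a flat local homomorphism. Then $\ell$ is in $\thick_S(S/\fm S)$ if and only if $\codepth S=\codepth R$.
\end{corollary}

\begin{proof}
Proposition~\ref{prp:dichotomy} applies to $\fa=\fm S$, with $e=\edim R$. Since $\depth S=\depth R+\depth F$,
\begin{equation}
\label{eq:difference}
\codepth S-\codepth R=(\edim S-e-\dim F)+(\dim F-\depth F)\,.
\end{equation}
In case (1) of the proposition this number is zero, and $\ell\in\thick_S(F)$. In case (2) it is positive. A free resolution of $k$ over $R$ induces one of $F$ over $S$, so Lemma~\ref{lem:nilpotent} then applies with $T=S$ and $F_0=k$. As $\chi$ is not nilpotent over $S$, it follows that $\ell\notin\thick_S(F)$.
\end{proof}

For primes $\fp\subseteq\fq$, with $\fq$ general in $V(\fp)$, we would like to treat $(R/\fp)_\fq$ as if it were the fibre of a flat map from $R_\fp$ to $R_\fq$. Generic freeness controls only finitely many steps of a free resolution of $R/\fp$. The following lemma controls all of them at once, when $\fp$ is nilpotent.

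\begin{lemma}
\label{lem:model}
Let $\fp$ be a nilpotent prime ideal of $R$, and set $A=R/\fp$. There exist an element $f\in R\setminus\fp$ and a free resolution $W$ of $A_f$ over $R_f$ such that the differentials of $A_f\otimes_{R_f}W$ are given by matrices over a regular subring of $A_f$.
\end{lemma}

\begin{proof}
The ring $\Lambda=R_\fp$ is Artinian. We first construct a finitely generated $\mathbb Z$-algebra $B$, a homomorphism $B\to\Lambda$, and an ideal $\fb\subset B$ such that
\begin{enumerate}[\quad\rm(i)]
\item
$\fb$ has a finite filtration with subquotients isomorphic to $B/\fb$;
\item
$\fb\Lambda=\fp\Lambda$ and $\Tor_1^B(\Lambda,B/\fb)=0$.
\end{enumerate}

By Cohen's theorem there is a local homomorphism $C\to\Lambda$, bijective on residue fields, where $C$ is a discrete valuation ring with uniformizer $t$. (If $\Lambda$ has a coefficient field $\kappa$, take $C=\kappa[[t]]$ and send $t$ to $0$.) Choose a composition series $0=\Lambda_0\subset\dots\subset\Lambda_m=\Lambda$ and elements $u_j\in\Lambda_j\setminus\Lambda_{j-1}$, with $u_m=1$. Let $b_1,\dots,b_m$ be the standard basis of $C^m$, and map $b_j$ to $u_j$. The relations $tu_j\in\sum_{h<j}Cu_h$ define a triangular matrix $\varphi\colon C^m\to C^m$ with all diagonal entries $t$. Its cokernel maps onto $\Lambda$, and bijectively, as both have length $m$.

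Lift the multiplication of $\Lambda$ to a $C$-bilinear product on $C^m$ such that $b_mb_j=b_j$, and $b_ib_j\in\sum_{h<j}Cb_h$ for $i<m$. The finitely many vectors
\[
\varphi(b_i)b_j\,,\qquad b_ib_j-b_jb_i\,,\qquad(b_ib_j)b_h-b_i(b_jb_h)
\]
lie in $\varphi(C^m)$. Choose a finitely generated subring $C_0\subseteq C$ over which $\varphi$ and the product are defined, and such that these vectors lie in $\varphi(C_0^m)$. Then $B=C_0^m/\varphi(C_0^m)$ is a commutative $C_0$-algebra with identity $b_m$, and $C\otimes_{C_0}B=\Lambda$. The $C_0$-span $\fb_j$ of $b_1,\dots,b_j$ in $B$ is an ideal. Since $\varphi$ is triangular and $t$ is a nonzerodivisor in $C_0$, one has $\fb_j/\fb_{j-1}\cong C_0/(t)$. The ideal $\fb=\fb_{m-1}$ annihilates these quotients, and $B/\fb\cong C_0/(t)$, so (i) holds. As $\varphi$ is injective, $C\lotimes_{C_0}B\simeq\Lambda$, whence
\[
\Lambda\lotimes_BB/\fb\simeq C\lotimes_{C_0}C_0/(t)\simeq C/(t)\,.
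\]
This gives (ii).

The ring $B$ is finitely presented, so after inverting an element of $R\setminus\fp$ the map $B\to\Lambda$ factors through $R$. The $R$-module $\Tor_1^B(R,B/\fb)$ is finitely generated. By (ii), after inverting another element we may assume that it is zero and that $\fb R=\fp$. For $i\ge1$ one has $\Tor_{i+1}^B(R,B/\fb)\cong\Tor_i^B(R,\fb)$, so (i) and induction give $\Tor_i^B(R,B/\fb)=0$ for all $i\ge1$. Thus a free resolution of $B/\fb$ over $B$ induces a free resolution $W$ of $A$ over $R$. The matrices of $A\otimes_RW$ have entries in the image $A_0$ of $B$ in $A$. This is a domain of finite type over $\mathbb Z$, so $A_0[1/a]$ is regular for some nonzero $a\in A_0$. It remains to invert a preimage of $a$ in $R$.
\end{proof}

To pass from nilpotent primes to arbitrary ones we truncate a Koszul complex. This device is due to Serre, and is used for the Frobenius map in \cite{AIM}.

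\begin{proposition}
\label{prp:generic}
Fix $\fp\in\Spec R$ and $G\in\dbcat(\rmod R)$. For all $\fq$ in some nonempty open subset of $V(\fp)$, the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item
$\codepth R_\fq=\codepth R_\fp$.
\item
$\edim R_\fq=\edim R_\fp+\dim(R/\fp)_\fq$.
\item
$k(\fq)$ is in $\thick_{R_\fq}((R/\fp)_\fq)$.
\item
$k(\fq)$ is in $\thick_{R_\fq}(G_\fq\oplus(R/\fp)_\fq)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $A=R/\fp$ and $e=\edim R_\fp$. Let $K$ be the Koszul complex on generators $y_1,\dots,y_r$ of $\fp$. For $c>r$, the subcomplex
\[
J=\quad0\lra\fp^{c-r}K_r\lra\cdots\lra\fp^{c-1}K_1\lra\fp^cK_0\lra0
\]
is the degree $c$ strand of the Koszul complex on $y_1t,\dots,y_rt$ over the Rees algebra $R[\fp t]$. The homology of the latter is finitely generated over $R[\fp t]/(\fp t)=R$, so we can fix $c$ such that $J$ is acyclic. Then $K/J$ is a complex of $R/\fp^c$-modules, quasi-isomorphic to $K$ over $R$.

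After inverting an element of $R\setminus\fp$, we may assume that the finitely generated $A$-modules $\fp/\fp^2$, $\hh_i(K)$, and $\hh_i(K\otimes_RG)$ are all free, and that the conclusion of Lemma~\ref{lem:model} holds for $R/\fp^c$ with $f=1$. We prove that (i)--(iv) are then equivalent for every $\fq\in V(\fp)$. Set $S=R_\fq$, $F=A_\fq$, and $\ell=k(\fq)$. Proposition~\ref{prp:dichotomy} applies to $\fa=\fp S$.

(i) $\Leftrightarrow$ (ii): Let $K'$ be the Koszul complex over $S$ on $r'$ generators of $\fq S$, and let $s$ be the top degree in which $K$ has homology. By depth sensitivity, the top degree in which $K'\otimes_RK$ has homology is $r+r'-\depth S$. Since the $\hh_j(K)$ are free over $A$, the spectral sequence with terms $\hh_i(K'\otimes_R\hh_j(K))$ shows that this degree is also $s+r'-\depth F$. Thus $\depth S-\depth F$ does not depend on $\fq$, and taking $\fq=\fp$ gives
\[
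\depth S=\depth R_\fp+\depth F\,.
\]
So \eqref{eq:difference} holds with $R_\fp$ in place of $R$. By Proposition~\ref{prp:dichotomy}, its right side vanishes exactly when (ii) holds.

(ii) $\Rightarrow$ (iii) is Proposition~\ref{prp:dichotomy}(1), and (iii) $\Rightarrow$ (iv) is trivial.

(iv) $\Rightarrow$ (ii): Suppose (ii) fails, and let $\chi$ be as in Proposition~\ref{prp:dichotomy}(2). Set $T=S/\fp^cS$ and consider the exact functor
\[
\Phi=(K/J)_\fq\lotimes_S-\colon\dcat(S)\lra\dcat(T)\,.
\]
Followed by restriction to $S$, it is isomorphic to $K\otimes_R-$. So the total homology of $\Phi(G_\fq\oplus F)$ is a finitely generated free $F$-module, and this complex lies in $\thick_T(F)$. By (iv), so does $\Phi(\ell)$. Let $\alpha\colon\Phi(\ell)\to\hh_0(\Phi(\ell))=\ell$ be the truncation morphism. Lemma~\ref{lem:nilpotent} gives $\chi^n\circ\alpha=0$ in $\dcat(T)$, and hence in $\dcat(S)$, for some $n$. However, $K\otimes_R\ell$ has zero differential, so $\alpha$ is a split epimorphism in $\dcat(S)$. Thus $\chi^n=0$ over $S$, a contradiction.
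\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Leftrightarrow$ (2): By Proposition~\ref{prp:generic}, condition (2) says that, for each $\fp$, the codepth is constant on a nonempty open subset of $V(\fp)$. This follows from (1) and \eqref{eq:monotone}. Conversely, it implies that each set in (1) contains, along with any $\fp$, a nonempty open subset of $V(\fp)$. The set is also stable under generalization, by \eqref{eq:monotone}, so it is open \cite[22.B]{Ma}.

(2) $\Rightarrow$ (3): For each $\fp$ there is a nonempty open subset $U_\fp$ of $V(\fp)$ on which condition (iii) of Proposition~\ref{prp:generic} holds. By Noetherian induction, finitely many of them, say $U_{\fp_1},\dots,U_{\fp_m}$, cover $\Spec R$. The module
\[
G=R\oplus R/\fp_1\oplus\dots\oplus R/\fp_m
\]
generates $\dbcat(\rmod R)$ by \ref{ss:generators}(a), and hence $\rmod R$ by \ref{ss:generators}(b).

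(3) $\Rightarrow$ (4) $\Rightarrow$ (5): A generator of $\rmod R$ generates $\dbcat(\rmod R)$, and a generator of that category generates its quotient.

(5) $\Rightarrow$ (2): If $G'$ generates $\dsing(R)$, then $G=G'\oplus R$ generates $\dbcat(\rmod R)$. Thus $R/\fq$ is in $\thick_R(G)$, and $k(\fq)$ is in $\thick_{R_\fq}(G_\fq)$, for every prime $\fq$. Now apply (iv) $\Rightarrow$ (ii) of Proposition~\ref{prp:generic}.
\end{proof}

\begin{remark}
\label{rem:IT}
Suppose $\Reg(R/\fp)$ contains a nonempty open set. For general $\fq\in V(\fp)$, the ring $(R/\fp)_\fq$ is regular and $(\fp/\fp^2)_\fq$ is free over it of rank $\edim R_\fp$. Counting generators of $\fq R_\fq$ gives $\edim R_\fq\le\edim R_\fp+\dim(R/\fp)_\fq$, and equality holds by Proposition~\ref{prp:dichotomy}. So Theorem~\ref{thm:main}, applied to $R$ and its quotient domains, recovers \cite[Theorem~1.1]{IT}.
\end{remark}

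\begin{corollary}
\label{cor:schemes}
For a Noetherian scheme $X$, the category $\dbcat(\coh X)$ has a generator if and only if the function $x\mapsto\codepth\mathcal O_{X,x}$ is upper semicontinuous.
\end{corollary}

\begin{proof}
If $G$ is a generator, then $G_x$ builds $k(x)$ for each $x$. So $G$ restricts to a generator on each affine open set, by \ref{ss:generators}(a), and Theorem~\ref{thm:main} gives semicontinuity. Conversely, cover $X$ by finitely many affine open sets, choose a generating module on each, and extend these modules to coherent sheaves on $X$. Their direct sum $G$ satisfies the hypothesis of \ref{ss:generators}(a). The category of perfect complexes on $X$ has a generator $E$ by \cite[Theorem~3.1.1]{BV}, and then $E\lotimes G$ generates $\dbcat(\coh X)$.
\end{proof}

\section{Formal fibres and strong generators}
\label{sec:strong}

\subsection{Levels and coghosts}
\label{ss:levels}
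Let $\thick^n_R(G)$ consist of the summands of $n$-step extensions of finite sums of shifts of $G$; see \cite[\S2.2]{BV}. The complex $G$ is a \emph{strong generator} of $\dbcat(\rmod R)$ if $\thick^n_R(G)=\dbcat(\rmod R)$ for some $n\ge1$. Strong generators localize, and when one exists every generator is strong. A morphism is \emph{$G$-coghost} if $\Hom(-,\susp^iG)$ sends it to zero for all $i$. We use the following results, where $G$ and $X$ are in $\dbcat(\rmod R)$.
\begin{enumerate}[\quad\rm(a)]
\item
$X$ is in $\thick_R^n(G)$ if and only if every composition of $n$ $G$-coghost morphisms in $\dbcat(\rmod R)$ with target $X$ is zero \cite[Theorem~24]{OS}.
\item
If $R\to S$ is faithfully flat, then $X$ is in $\thick^n_R(G)$ if and only if $S\otimes_RX$ is in $\thick^n_S(S\otimes_RG)$ \cite[\S2]{Lz}.
\item
If $R$ is quasi-excellent and of finite Krull dimension, then $\dbcat(\rmod R)$ has a strong generator \cite{Ao}. This covers all complete semilocal rings.
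\end{enumerate}

\begin{lemma}
\label{lem:completion}
Let $R$ be semilocal, $G\in\dbcat(\rmod R)$, and $\wh G=\wh R\otimes_RG$. For each $n\ge1$, one has $\thick_R^n(G)=\dbcat(\rmod R)$ if and only if $\thick^n_{\wh R}(\wh G)=\dbcat(\rmod\wh R)$.
\end{lemma}

\begin{proof}
The `if' part follows from \ref{ss:levels}(b). Suppose the first equality holds and the second fails. By \ref{ss:levels}(a) there is a nonzero composition $\alpha\colon Y\to X$ of $n$ $\wh G$-coghost morphisms in $\dbcat(\rmod\wh R)$. Let $x_1,\dots,x_d$ generate the Jacobson radical. The $\wh R$-module $\Hom(Y,X)$ is finitely generated, so by Krull's intersection theorem $\alpha\notin x_1^a\Hom(Y,X)$ for some $a$. Then $\alpha$ stays nonzero when followed by the map from $X$ to the cone of $x_1^a\colon X\to X$. Repeating this with $x_2,\dots,x_d$ gives a morphism $\beta\colon X\to X'$ such that $\beta\alpha\ne0$ and $\hh(X')$ has finite length.

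As an $R$-complex, $X'$ is in $\dbcat(\rmod R)$, and $\wh R\otimes_RX'\simeq X'$. Hence $X'$ is in $\thick^n_{\wh R}(\wh G)$. Since $\beta\alpha$ is again a composition of $n$ $\wh G$-coghost morphisms, this contradicts \ref{ss:levels}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Given $\fq\in\Spec\wh R$, we write $\fp=\fq\cap R$, $S={\wh R}_\fq$, and $F=S/\fp S$. The map $R_\fp\to S$ is flat and local.

Suppose $G$ is a strong generator. By Lemma~\ref{lem:completion}, $k(\fq)$ is in $\thick_S(S\otimes_RG)$. Let $K$ be the Koszul complex on generators of $\fp$. The complex $(K\otimes_RG)_\fp$ has homology of finite length, so it is built from $k(\fp)$, and hence $S\otimes_RK\otimes_RG$ is in $\thick_S(F)$. Therefore $\thick_S(F)$ contains $K\otimes_Rk(\fq)$ and its summand $k(\fq)$. Corollary~\ref{cor:flat} gives $\codepth S=\codepth R_\fp$.

Conversely, suppose this equality holds for every $\fq$, and fix an integer $n$. By \ref{ss:levels}(c) and Theorem~\ref{thm:main}, the primes at which $\wh R$ has codepth greater than $n$ form a closed set $V(I)$. By hypothesis and faithful flatness, its image $Z$ in $\Spec R$ is the corresponding set for $R$. Now $Z$ is contained in $V(I\cap R)$, contains the minimal primes of $I\cap R$, and is stable under specialization by \eqref{eq:monotone}. So $Z$ is closed. As $n$ was arbitrary, Theorem~\ref{thm:main} provides a generator $G$ of $\dbcat(\rmod R)$.

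For each $\fq$, the complex $G_\fp$ builds $k(\fp)$, so $S\otimes_RG$ builds $F$, which builds $k(\fq)$ by Corollary~\ref{cor:flat}. Thus $\wh G$ generates $\dbcat(\rmod\wh R)$, by \ref{ss:generators}(a). It is a strong generator by \ref{ss:levels}(c), and then so is $G$, by Lemma~\ref{lem:completion}.
\end{proof}

\begin{remark}
A one-dimensional local domain always admits a generator. By Theorem~\ref{thm:strong}, it admits a strong generator if and only if its completion is reduced, and this can fail \cite[Appendix, Example~3]{Na}. So the last question in \cite[Remark~2.12]{IT} has a negative answer. For related results on isolated singularities and on rings of dimension one, phrased in terms of annihilators, see \cite{BHST,DLMO}; see also \cite{Ann}.
\end{remark}

Here are the analogues for strong generators of \cite[Proposition~2.11]{IT} and, over $\mathbb Q$, of \cite[Theorem~1.1]{IT}. Recall that $R$ is quasi-excellent if it is J-2, that is, all finitely generated $R$-algebras have open regular locus, and the formal fibres of its local rings are geometrically regular. The implication (1) $\Rightarrow$ (2) is Aoki's.

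\begin{corollary}
\label{cor:aoki}
For any Noetherian ring $R$, the following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item
$R$ is quasi-excellent and of finite Krull dimension.
\item
$\dbcat(\rmod A)$ has a strong generator for every module-finite $R$-algebra $A$.
\item
The same holds for every module-finite $R$-algebra $A$ that is a domain.
\end{enumerate}
If $R$ contains $\mathbb Q$, they are also equivalent to
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{3}
\item
$\dbcat(\rmod(R/\fp))$ has a strong generator for every $\fp\in\Spec R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (1) passes to module-finite algebras, so it implies (2) by \ref{ss:levels}(c). Evidently (2) $\Rightarrow$ (3) $\Rightarrow$ (4). Assume (3), or assume (4) and $\mathbb Q\subseteq R$.

Let $\fp$ be a prime and $E$ a finite purely inseparable extension of $k(\fp)$. Under either assumption there is a module-finite extension domain $A$ of $R/\fp$, with fraction field $E$, that admits a strong generator. Its regular locus is nonempty, and open by Theorem~\ref{thm:main}. The existence of such an $A$ for all $\fp$ and $E$ implies that $R$ is J-2 \cite[Theorem~73]{Ma}. For a prime $\fq\supseteq\fp$, the semilocal domain $R_\fq\otimes_RA$ admits a strong generator, and its completion is $\wh{R_\fq}\otimes_RA$. By Theorem~\ref{thm:strong}, the local rings of the generic fibre $\wh{R_\fq}\otimes_RE$ have codepth zero, so they are regular. Thus the formal fibres of $R_\fq$ are geometrically regular, and $R$ is quasi-excellent.

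Suppose $\dim R=\infty$, and choose a prime $\fp$ maximal such that $A=R/\fp$ has infinite dimension. Choose $f\ne0$ in $A$ with $A_f$ regular. A regular ring that admits a strong generator has finite dimension \cite[Remark~2.12]{IT}, so $\dim A_f<\infty$. Also $\dim A/(f)<\infty$, by the choice of $\fp$. A chain of primes in $A$ splits into one in $A_f$ and one in $A/(f)$, so $\dim A<\infty$, a contradiction.
\end{proof}

\section{Two examples}
\label{sec:examples}
Both examples come from one regular ring, built so that a hypersurface in it has infinitely many isolated singular points along a curve. Localizing a large algebra at infinitely many primes in order to prescribe singularities is an idea of Nagata and Hochster; see \cite{Ho}. For recent work on the openness of loci of complete intersections of bounded codimension, see Ikeda~\cite{Ik}.

\subsection{A regular ring}
\label{ss:ring}
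Set
\[
T=\CC[x,y,w,u_1,u_2,\dots]\big/\big(u_i^2+(w-i)^3+x^{2i}-y\mid i\ge1\big)\,.
\]
This ring is free and integral over each subalgebra $T_n$ generated by $x,y,w,u_1,\dots,u_n$, and $T_0$ is a polynomial ring. No nonempty product of distinct polynomials $(w-i)^3$ is a square in $\CC(w)$, so $\fp=(x,y)T$ is prime. For each $i\ge1$ choose a maximal ideal $\fm_i$ of $T$ containing $\fp$ and $w-i$. Since $T/\fp$ is a domain integral over $\CC[w]$, each of its nonzero ideals contains a nonzero polynomial in $w$. Hence
\begin{equation}
\label{eq:finite}
\text{each element of $T\setminus\fp$ lies in only finitely many $\fm_i$.}
\end{equation}
Let $Q$ be the localization of $T$ at the complement of $\bigcup_i\fm_i$.

\begin{lemma}
\label{lem:ring}
The ring $Q$ is Noetherian and regular, with maximal ideals $\fm_iQ$. Its local rings are excellent. Its completion at $\fm_iQ$ is $\CC[[x,t,u]]$, where $t=w-i$, $u=u_i$, and $y=u^2+t^3+x^{2i}$.
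\end{lemma}

\begin{proof}
The ring $T$ is obtained from the polynomial ring $\CC[x,t,u]$ by adjoining square roots $u_j$, for $j\ne i$, of elements outside $(x,t,u)$. So $T_{\fm_i}$ is a filtered colimit of local, essentially \'etale algebras over $\CC[x,t,u]_{(x,t,u)}$ with residue field $\CC$, and the two local rings have the same henselization. It follows that $T_{\fm_i}$ is Noetherian, regular, and excellent, with the stated completion.

Let $I$ be an ideal of $T$ contained in no $\fm_i$. Choose $a\in I\setminus\fp$, and then $b\in I$ outside the finitely many $\fm_i$ that contain $a$. For all but countably many $\lambda\in\CC$, the element $a+\lambda b$ lies in no $\fm_i$. Thus the $\fm_iQ$ are the maximal ideals of $Q$.

By Cohen's criterion it remains to show that $PQ$ is finitely generated for each prime $P$ of $T$. If $P\not\subseteq\fp$, pick $a\in P\setminus\fp$. Then $PQ$ is generated by $a$ and finitely many elements of $P$ that generate $PT_{\fm_i}$ for those $i$ with $a\in\fm_i$. If $P\subseteq\fp$, choose $n$ such that $P_n=P\cap T_n$ generates the ideal $PT_\fp$ of the Noetherian ring $T_\fp$. As $\fp=(x,y)T$ is the only prime over $\fp\cap T_n$, one has $T_\fp=(T_n\setminus\fp)^{-1}T$. The module $T/P_nT$ is free over the domain $T_n/P_n$, so it embeds in $T_\fp/P_nT_\fp=T_\fp/PT_\fp$. Therefore $P=P_nT$, which is finitely generated.
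\end{proof}

\begin{example}
\label{ex:nogen}
\emph{The ring $R=Q[z]/(y,z^2-x^3)$ is a two-dimensional domain whose local rings are excellent complete intersections. Its regular locus is open, but none of $\rmod R$, $\dbcat(\rmod R)$, and $\dsing(R)$ has a generator.}

Indeed, put $x=s^2$ and $z=s^3$. Then $R$ is a localization of the ring obtained from $\CC[s^2,s^3,w]$ by adjoining square roots of the polynomials $-(w-i)^3-s^{4i}$. No nonempty product of distinct ones is a square in $\CC[s,w]$, as one sees by setting $s=0$. So $R$ is a domain. Its completions at the maximal ideals are
\[
\CC[[x,z,t,u]]/(z^2-x^3,\ u^2+t^3+x^{2i})\,.
\]
These have dimension two and codepth two, and become regular when $x$ is inverted. Hence $R_x$ is regular. The closed set $V(x)$ is irreducible, with generic point $(x,z)R$. Since $x,y$ is a regular system of parameters of $T_\fp$, the local ring of $R$ at that point has embedding dimension two and depth one. Thus $\Reg R$ is the complement of $V(x)$, and is open.

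On the other hand, the locus of codepth at most one contains $(x,z)R$ but no maximal ideal. By \eqref{eq:finite} it is not open, so Theorem~\ref{thm:main} rules out a generator.
\end{example}

\begin{example}
\label{ex:nostrong}
\emph{The two-dimensional ring $R=Q/(xy)$ admits a generator, although its quotient domain $R/(y)$ does not. Every local ring of $R$ admits a strong generator, but $R$ does not.}

The completions in Lemma~\ref{lem:ring} show that $R$ has codepth one on $V(x,y)$ and is regular elsewhere, so it admits a generator by Theorem~\ref{thm:main}. The ring $R/(y)$ is a subring of the domain in Example~\ref{ex:nogen}. It is regular at $\fp$ and at no maximal ideal, so its regular locus is not open and it admits no generator. The local rings of $R$ are excellent, and \ref{ss:levels}(c) applies to them.

Suppose $\dbcat(\rmod R)=\thick^n_R(G)$. As $R_x$ is regular, a high syzygy of $G$ becomes projective over $R_x$, and multiplication by some $x^a$ on that syzygy factors through a free module. So for every module $M$ one has $x^a\Tor^R_j(G,M)=0$ for $j\gg0$. Consequently
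\[
x^{na}\Tor_j^R(M,M)=0\quad\text{for each $M\in\rmod R$ and all $j\gg0$.}
\]
Take $i>na$. Let $\fa$ be the ideal of $T_{\fm_i}$ generated by the regular sequence $u,t,x^i$. Since $xy\in\fa^2$, the quotient $M=T_{\fm_i}/\fa$ is an $R$-module of finite length, and the differentials in Tate's resolution of $M$ over $T_{\fm_i}/(xy)$ have entries in $\fa$; see \cite[Theorem~4]{Ta}. That resolution is nonzero in every degree, so each $\Tor^R_j(M,M)$ is a nonzero direct sum of copies of $M$. This is a contradiction, for $x^{na}M\ne0$.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} settles the existence of generators for all Noetherian rings. For strong generators we have a complete answer only for semilocal rings, and for the families of algebras in Corollary~\ref{cor:aoki}. Example~\ref{ex:nostrong} shows that a criterion for an arbitrary ring must involve some uniformity over the maximal ideals. The ring in that example is not J-2. We do not know whether a J-2 ring of finite Krull dimension admits a strong generator whenever all its local rings do.
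\end{remark}

\end{document}
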